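\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
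\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator*{\avg}{avg}

\title[Fermat over almost all real multiquadratic fields]{Asymptotic Fermat's Last Theorem over almost all real multiquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Asymptotic Fermat's Last Theorem holds over $100\%$ of real biquadratic fields, ordered by discriminant. The same is true for the real multiquadratic fields of any fixed degree. The proof is unconditional.
\end{abstract}

\maketitle

\section{Introduction}

The proof of Fermat's Last Theorem by Wiles \cite{Wiles} raised the question of which number fields $K$ admit solutions of
\begin{equation}\label{Fermat}
x^n+y^n=z^n,\qquad x,y,z\in K,\quad xyz\neq 0.
\end{equation}
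One says that \emph{Asymptotic Fermat's Last Theorem} holds over $K$ if \eqref{Fermat} is soluble for only finitely many prime exponents $n=p$. This is expected for every totally real $K$.

Jarvis and Meekin \cite{JM} settled \eqref{Fermat} over $\Q(\sqrt2)$ for $n\geq4$. Further real quadratic fields were treated by Freitas and Siksek \cite{FSsmall} and by Michaud-Jacobs \cite{MJ}. Freitas and Siksek \cite{FS} also proved the asymptotic statement for $5/6$ of real quadratic fields, and for $100\%$ of them under the Eichler--Shimura conjecture. Freitas and Kraus \cite{FK} have recently removed this assumption. They work with the Galois representations of the offending Hilbert newforms in place of elliptic curves, and they use the description in \cite{FS} of the solutions of the $S$-unit equation over quadratic fields.

Less is known for biquadratic fields. Some special infinite families are covered by the criteria of Freitas, Kraus and Siksek \cite{FKS}. Khawaja and Jarvis \cite{KJ} solved \eqref{Fermat} over $\Q(\sqrt2,\sqrt3)$ for all $n\geq4$ and raised the problem of general real biquadratic fields. They found that over $\Q(\sqrt2,\sqrt7)$ the newforms to be eliminated already span a space of dimension $40960$. We carry out the elimination step for almost all of these fields, and for their analogues of higher degree. By a multiquadratic field of degree $2^r$ we mean a Galois extension of $\Q$ with group $(\Z/2\Z)^r$.

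\begin{thm}\label{mainthm}
Let $r\geq1$. Among the real multiquadratic fields of degree $2^r$ and discriminant at most $\Delta$, the proportion over which Asymptotic Fermat's Last Theorem holds tends to $1$ as $\Delta\to\infty$.
\end{thm}

The case $r=1$ is the theorem of Freitas and Kraus. We know of no earlier density one result for any $r\geq2$, even under the Eichler--Shimura conjecture. The same argument applies to the unit equation, in either signature.

\begin{thm}\label{thm:units}
Let $r\geq1$. For $100\%$ of the multiquadratic fields $K$ of degree $2^r$, ordered by absolute discriminant, the equation $\lambda+\mu=1$ has no solution in $\mathcal{O}_K^*$.
\end{thm}

The idea is as follows. If the asymptotic statement fails over $K$, then $K$ carries a $2$-adic representation with pro-$2$ image whose Frobenius traces are integers obeying the Hasse bound. Suppose that $\omega$ primes ramify in $K$. Modulo $2^m$, the representation induced to $\Q$ is determined by its values on inertia, for which there are $\exp(O(m\omega))$ choices. The Hasse bound imposes a condition modulo $2^m$ at each split prime up to about $4^m$. We show that, as the ramified primes vary, these conditions behave like independent events. Our estimates allow $2^m$ to be as large as $\omega^{3/4}$, and then the conditions far outnumber the choices.

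The device of varying several ramified primes in a grid, so that a high-order difference becomes a Frobenius symbol, is due to Smith \cite{Smith}. We need a non-abelian version of it. Describing nilpotent extensions by their values on inertia is the approach of Koymans and Pagano \cite{KP}.

The paper is arranged as follows. Section~\ref{sec:mod} reduces both theorems to a statement about $2$-adic representations. Section~\ref{sec:descent} shows that these representations stay away from those defined over $\Q$. Section~\ref{sec:cheb} proves a Chebotarev theorem which takes the place of the generalised Riemann hypothesis. The independence statement is proved in Section~\ref{sec:equi}, and the proof is completed in Section~\ref{sec:elim}. Section~\ref{sec:general} describes what remains open.

\section{The modular approach}\label{sec:mod}

We write $G_K$ for the absolute Galois group of $K$, and $\chi$ for the $2$-adic cyclotomic character. Frobenius elements are arithmetic. Applying modularity and level lowering to the Frey curve, as in \cite{FS}, leads to the following result \cite[\S2.1, Corollary 2.2 and Proposition 2.3]{FK}.

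\begin{thm}[Freitas and Kraus]\label{thm:FK}
Let $K$ be a totally real field over which Asymptotic Fermat's Last Theorem fails. There are an odd prime $\fm$ of $K$ and a Hilbert newform $f$ over $K$, of parallel weight $2$, with trivial character and rational eigenvalues, such that:
\begin{enumerate}[(a)]
\item $\rho_{f,2}$ has a stable lattice on which $G_K$ acts trivially modulo $2$;
\item $f$ is unramified outside $2\fm$, and inertia at $\fm$ acts through $\{\pm1\}$;
\item at each $\fP\mid2$, either $f$ is a twist of Steinberg, or it has the inertial type of an elliptic curve over $K_\fP$ with potentially good reduction. In the second case, if $3\nmid\ord_\fP(2)$, then the order of this type is divisible by $3$.
\end{enumerate}
\end{thm}

Let
\[
\Gamma=\{g\in\GL_2(\Z_2):\ g\equiv1 \bmod 2,\ \ g_{11}\equiv1\bmod4\}.
\]
This is a pro-$2$ group which does not contain $-1$. Since $\det(g-1)\equiv0\pmod4$, we have
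\begin{equation}\label{eq:trace}
\tr g\equiv1+\det g\pmod4\qquad(g\in\Gamma).
\end{equation}
If a representation is trivial modulo $2$, then its upper left entry modulo $4$ is a character with values $\pm1$. Twisting by this character gives a representation with values in $\Gamma$. We call this its \emph{normalisation}.

\begin{defn}\label{def:obs}
An \emph{obstruction} over a number field $K$ is a continuous homomorphism $\rho:G_K\to\Gamma$ such that:
\begin{enumerate}[(i)]
\item $\det\rho=\chi$, and $\rho$ is unramified at all odd primes;
\item for every odd prime $\fq$, the trace of $\rho(\Frob_\fq)$ is a rational integer of absolute value at most $2\sqrt{\Norm\fq}$;
\item for some $\fP\mid2$, the restriction $\rho|_{G_{K_\fP}}$ is either reducible over $\Q_2$, or potentially semistable with Hodge--Tate weights $0,1$ and with inertial type $\tau$, where $\tau$ is the type of an elliptic curve over $K_\fP$ and has order divisible by $3$.
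\end{enumerate}
\end{defn}

\begin{lem}\label{lem:obs}
Let $K$ be multiquadratic. Suppose that $K$ is real and Asymptotic Fermat's Last Theorem fails over $K$, or that $\lambda+\mu=1$ with $\lambda,\mu\in\mathcal{O}_K^*$. Then there is an obstruction over $K$.
\end{lem}

\begin{proof}
Note that $\ord_\fP(2)$ is a power of $2$. In the first case, normalise the representation in Theorem~\ref{thm:FK}(a). This removes the ramification at $\fm$, and the result belongs to a quadratic twist of $f$. Condition (ii) is the Ramanujan bound \cite{Blasius}. Condition (iii) follows from (c) and local-global compatibility at $2$ \cite{Skinner}.

In the second case consider the curve $y^2=x(x-1)(x-\lambda)$. Its discriminant is $16\lambda^2\mu^2$ and its $j$-invariant is integral. It has good reduction away from $2$. As $3\nmid\ord_\fP(16)$, it can acquire good reduction at $\fP$ only over an extension whose ramification index is divisible by $3$. So the normalisation of its $2$-adic Tate module is an obstruction.
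\end{proof}

From now on we fix $r$, and implied constants may depend on it. Let $V=(\Z/2\Z)^r$ and $h=2^r-1$. Every continuous homomorphism $\psi:G_\Q\to V$ can be written uniquely as
\[
\psi=\psi_2+\sum_{q\mid D}\chi_q\,\sigma_q .
\]
Here $\psi_2$ factors through $\Gal(\Q(\zeta_8)/\Q)$, the integer $D=D(\psi)$ is odd and squarefree, $\chi_q:G_\Q\to\F_2$ is the quadratic character of conductor $q$, and $\sigma_q\in V\setminus\{0\}$. We call $\sigma_q$ the \emph{label} of $q$. Let $K_\psi$ be the field cut out by $\psi$, and let $\cH(X)$ be the set of $\psi$ with $D(\psi)\leq X$. Then
\[
\#\cH(X)=4^r\sum_{\substack{D\leq X\\ D\text{ odd, squarefree}}}h^{\omega(D)}\asymp X(\log X)^{h-1}.
\]

\begin{thm}\label{thm:obs}
The number of surjective $\psi\in\cH(X)$ such that there is an obstruction over $K_\psi$ is $o(\#\cH(X))$.
\end{thm}

For surjective $\psi$, the absolute discriminant of $K_\psi$ is $D^{2^{r-1}}$ times a bounded power of $2$. Almost all $\psi$ are surjective, a proportion $2^{-r}$ of them kill complex conjugation, and each field arises from $\#\GL_r(\F_2)$ of them. Hence Theorems~\ref{mainthm} and~\ref{thm:units} follow from Lemma~\ref{lem:obs} and Theorem~\ref{thm:obs}. The rest of the paper proves Theorem~\ref{thm:obs}.

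\section{Ruling out descent to $\Q$}\label{sec:descent}

For an odd prime $q$, let $N_q$ be the closed normal subgroup of $G_\Q$ generated by the inertia groups at $q$. The character $\chi$ is trivial on $N_q$.

\begin{prop}\label{prop:descent}
There is an integer $k=k(r)$ with the following property. Let $\psi$ be surjective, let $\rho$ be an obstruction over $K=K_\psi$, and let $q_1,\dots,q_r$ be prime factors of $D(\psi)$ whose labels form a basis of $V$. Then for some $i$ and some $\nu\in\rho(N_{q_i}\cap G_K)$ we have $(\tr\nu)^2\not\equiv4\pmod{2^k}$.
\end{prop}

We first identify the only possible limit of counterexamples. Let $G_0$ be the Galois group of the maximal $2$-extension of $\Q$ unramified outside $\{2,\infty\}$. Let $E_0$ be the elliptic curve $y^2=x^3-x$.

\begin{lem}\label{lem:E0}
Let $\rho_0:G_0\to\Gamma$ have determinant $\chi$, and put $a_q=\tr\rho_0(\Frob_q)$. Suppose that $a_q^2\in\Z\cap[0,4q]$ for $q=3$ and $q=5$. Then $\rho_0$ has the same character as a quadratic twist of $\rho_{E_0,2}$.
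\end{lem}

\begin{proof}
By \eqref{eq:trace} we have $a_3^2\equiv0\pmod{16}$ and $a_5^2\equiv4\pmod{32}$. Hence $a_3=0$ and $a_5^2=4$. The Frattini quotient of $G_0$ is $\Gal(\Q(\zeta_8)/\Q)$. So $G_0$ is generated by a complex conjugation $c$ and by $\phi=\Frob_3$. Both $\rho_0(c)$ and $\rho_0(\phi)$ have trace $0$, and $\rho_0(\phi^2)$ is scalar.

The quotient of $G_0$ by the normal closure of $\phi^2$ is generated by two involutions. Also $\Frob_5$ and $c\phi$ agree on $\Q(\zeta_8)$. In this quotient we therefore have $\Frob_5=(c\phi)^u$, with $u\in\Z_2^*$ independent of $\rho_0$. The ratio of the eigenvalues of $\rho_0(\Frob_5)$ is determined up to inversion by $a_5^2=4$. Hence so is that of $\rho_0(c\phi)$, and $\tr\rho_0(c\phi)$ is determined up to sign. A quadratic twist changes this sign.

The traces at $c$, $\phi$ and $c\phi$, together with the determinant, determine the character of $\rho_0$. Finally, the normalisation of $\rho_{E_0,2}$ satisfies the hypotheses of the lemma.
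\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Suppose that there is a counterexample $(K,\rho,q_1,\dots,q_r)$ for every $k$. We pass to subsequences of this sequence freely. After conjugating $\rho$ by an element of $G_\Q$, we may assume that the prime $\fP$ in (iii) comes from a fixed embedding $\overline\Q\to\overline\Q_2$. We may also assume that $K_\fP$ is constant. As $G_{K_\fP}$ is topologically finitely generated, we may assume that $\rho|_{G_{K_\fP}}$ converges to a representation $\rho_\infty$.

The limit $\rho_\infty$ satisfies (iii). Indeed, reducibility is a closed condition. There are finitely many possible types $\tau$, since each is trivialised by a $3$-division field. For a fixed type and fixed weights, being potentially semistable is a closed condition \cite[Theorem 2.7.6]{Kisin}.

We may assume that for each $j$ the images modulo $2^j$ of $\rho(G_K)$ and of the groups $\rho(N_{q_i}\cap G_K)$ are eventually constant. They define a closed subgroup $H$ of $\Gamma$ and normal subgroups $U_i$ of $H$. The elements of $U_i$ have determinant $1$ and trace $\pm2$. If $U_i\not\subset\{\pm1\}$, then $U_i$ contains a unipotent $u\neq1$. For $u'\in U_i$, the traces $\tr(u'u^n)=\tr u'+n\tr(u'(u-1))$ all lie in $\{\pm2\}$, so $u'$ preserves $\ker(u-1)$. This is then the only $U_i$-stable line, and it is $H$-stable. In either case $U_i$ acts by $\pm1$ on the semisimplification of the standard representation of $H$. Let $\beta:H\to\Gamma$ be the normalisation of this semisimplification. Then $\beta$ is trivial on every $U_i$.

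Fix $j\geq3$. Far enough along the sequence, $\beta\circ\rho$ is a well-defined homomorphism $\rho^{(j)}$ from $G_K$ to $\Gamma$ modulo $2^j$. It is trivial on each $N_{q_i}\cap G_K$. Put $N=N_{q_1}\cdots N_{q_r}$. The quotient $N/\prod_i(N_{q_i}\cap G_K)$ is generated by $r$ normal subgroups of order $2$ and maps onto $V$. Hence
\[
N\cap G_K=\prod_i(N_{q_i}\cap G_K),\qquad G_\Q/N\cong G_K/(N\cap G_K).
\]
So $\rho^{(j)}$ extends to $G_\Q$, with determinant $\chi$. The image of an inertia element at an odd prime has determinant $1$ and square $1$. It therefore equals its adjugate, and so it is $\pm1$ modulo $2^{j-1}$. The sign is $+$ by the definition of $\Gamma$. Thus $\rho^{(j)}$ modulo $2^{j-1}$ factors through $G_0$.

Letting $j\to\infty$ along a subsequence, we obtain $\rho_0:G_0\to\Gamma$ with determinant $\chi$. On $G_K$, its trace agrees with that of a quadratic twist of $\rho$, to a precision tending to infinity. For odd $q$ the element $\Frob_q^2$ lies in $G_K$, and by (ii) its trace under $\rho$ is an integer in $[-2q,2q]$. The same then holds for $\tr\rho_0(\Frob_q^2)=a_q^2-2q$. By Lemma~\ref{lem:E0}, $\rho_\infty$ has the character of a quadratic twist of $\rho_{E_0,2}|_{G_{K_\fP}}$. But $E_0$ has potentially supersingular reduction at $2$, and its inertial type has order $8$. So $\rho_\infty$ is irreducible over $\Q_2$ and its type has $2$-power order. This contradicts (iii).
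\end{proof}

\section{Counting primes in $2$-extensions}\label{sec:cheb}

Let $X$ be large, and put
\[
L=\log\log X,\qquad Y=\exp\sqrt{\log X},\qquad n=\exp(L^{9/10}),\qquad\delta=\exp(-L^5).
\]
Let $\eta=1/\log X$. An \emph{interval} will mean the set $J$ of primes in one of the ranges $(Y(1+\eta)^j,Y(1+\eta)^{j+1}]$, $j\geq0$, that lie below $2X$. There are at most $2(\log X)^2$ intervals. If the range of $J$ begins at $x$, then $\#J\gg x/(\log X)^2$.

We shall need the Chebotarev theorem on intervals, for fields which are ramified at primes far beyond the interval. The next lemma provides it, at the cost of discarding a few primes. The large sieve argument is in the spirit of \cite{DK} and \cite{LOS}. We give the proof because we need uniformity in the degree.

\begin{lem}\label{lem:cheb}
Let $Z_0=\exp((\log X)^{1/10})$. There is a set $\cE$ of odd primes, depending on $X$, with the following properties.
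\begin{enumerate}[(a)]
\item $\sum_{q\in\cE}1/q=o(1)$. Moreover $\cE$ has at most one element up to $Z_0$, and at most $1+\sqrt Z$ elements up to $Z$.
\item Let $E/\Q$ be a Galois $2$-extension of degree at most $n$. Suppose that at most $L^2$ odd primes ramify in $E$, all of them at most $2X$ and none of them in $\cE$. Let $\Phi$ be a class function on $\Gal(E/\Q)$ with mean zero and $|\Phi|\leq1$. Then for every interval $J$, writing $J^\circ=J\setminus\cE$, we have
\[
\avg_{q\in J^\circ}\Phi(\Frob_q)\ll n\delta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider the non-trivial irreducible Artin characters $\vartheta$ whose field is a $2$-extension of degree at most $n$, ramified at no more than $L^2$ odd primes, all at most $2X$. Let $\lambda_\vartheta$ be the completely multiplicative function with $\lambda_\vartheta(q)=\vartheta(\Frob_q)$ at unramified primes $q>n^4$, and $\lambda_\vartheta(q)=0$ at the other primes. Call $\vartheta$ \emph{bad for $J$} if $|\sum_{q\in J}\lambda_\vartheta(q)|>\delta\,\#J$. Let $\cE$ consist of the largest ramified prime of each bad character. Then (b) follows from (a) on expanding $\Phi$ in irreducible characters. We prove (a), using the bound
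\[
\log|d_E|\leq[E:\Q]\Big(\log[E:\Q]+\sum_{q\mid d_E}\log q\Big)
\]
for Galois extensions \cite[Proposition 6]{Serre}.

\noindent\textbf{Small conductors.} Suppose that all primes ramified in the field $E$ of $\vartheta$ are at most $Z_0$. Then $\log|d_E|\leq(\log X)^{1/9}$, so $\log Y\geq10n(\log|d_E|)^2$. By \cite{LO}, the error in the Chebotarev theorem for $E$ at $x\geq Y$ is
\[
O\big(x^{\beta_0}+x\exp(-c\sqrt{(\log x)/n})\big),
\]
where $\beta_0$ is a possible simple real zero of $\zeta_E$. By \cite[Theorem 3]{Stark}, $\beta_0$ comes from a quadratic subfield of $E$. Its conductor is at most $8Z_0^{L^2}$. By the Landau--Page theorem, $\beta_0\leq1-c/(L^2\log Z_0)$ for all but one such quadratic field, and the conductor of the exceptional field tends to infinity with $X$. So $\vartheta$ can be bad only if $E$ contains the exceptional field. We modify $\cE$ by using, for all these bad characters, the largest prime ramified in the exceptional field. This does not affect (b), and it contributes a single prime, which tends to infinity.

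\noindent\textbf{Large conductors.} Let $Z_0\leq Z\leq2X$. Suppose that $N$ characters, unramified at all primes above $Z$, are bad for the same interval $J$, whose range begins at $x$. It is enough to show that $\log N=o(\log Z)$. Let $A$ be a large absolute constant, and put
\[
j=\lceil n^A\log Z/\log Y\rceil,\qquad H=(2x)^j\geq Z^{n^A}.
\]
Raise the sums over $J$ to the $j$th power and apply Cauchy--Schwarz. For suitable $u_\vartheta$ of modulus $1$ we get
\begin{equation}\label{eq:sieve}
N^2(\delta\,\#J)^{2j}\ll j!\,(\#J)^j\sum_{d\geq1}e^{-d/H}\Big|\sum_\vartheta u_\vartheta\lambda_\vartheta(d)\Big|^2.
\end{equation}
Since $|\lambda_\vartheta(q)|^2\leq n$, Rankin's trick bounds each diagonal term of the sum by $O(H(2\log H)^n)$.

If $\vartheta\neq\vartheta'$, then $L(s,\vartheta\overline{\vartheta'})$ is entire, because $2$-groups are monomial. Its degree is at most $n$ and its conductor is at most $Z^{n^{O(1)}}$. The Dirichlet series of $\lambda_\vartheta\overline{\lambda_{\vartheta'}}$ is this $L$-function times a factor which is holomorphic and at most $\exp(n^{O(1)})$ for $\Re s\geq3/4$. Move the Mellin integral to $\Re s=3/4$ and use the convexity bound. Each off-diagonal term is then at most $H^{3/4}Z^{n^{O(1)}}\leq H^{7/8}$.

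As $2jx/(\delta^2\#J)\leq\exp(3L^5)$, inequality \eqref{eq:sieve} becomes
\[
N^2\ll\exp(3jL^5)\big(N(2\log H)^n+N^2H^{-1/8}\big).
\]
The last term is negligible because $H\geq Y^j$. Thus $\log N\ll jL^5+nL=o(\log Z)$.
\end{proof}

\section{Equidistribution of Frobenius elements}\label{sec:equi}

\subsection{A random presentation}
Let $G$ be the Galois group of the maximal $2$-extension of $\Q$ unramified outside $\infty$ and the primes up to $2X$. Let $F$ be the free pro-$2$ group on symbols $t_v$, one for each of these places. We define a surjection $\pi:F\to G$ at random, making all choices independently and according to Haar measure.

For each odd prime $q\leq2X$, start with a generator $\iota$ of an inertia group and a Frobenius element $\phi$ satisfying $\phi\iota\phi^{-1}=\iota^q$. Choose $g_q\in G$ at random, and put
\[
\pi(t_q)=g_q\iota g_q^{-1},\qquad\phi_q=g_q\phi g_q^{-1}.
\]
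Choose $\pi(t_\infty)$ at random in $\chi^{-1}(-1)$, and $\pi(t_2)$ at random in $\chi^{-1}(5)$. The $\pi(t_v)$ form a basis of the Frattini quotient of $G$. Next choose $y_q\in F$ at random in $\pi^{-1}(\phi_q)$, and let $y_\infty$ be a lift of a complex conjugation. We write $\EE$ for expectation over all these choices.

By Koch's presentation \cite[Chapter 11]{Koch}, $\ker\pi$ is the closed normal subgroup generated by
\begin{equation}\label{eq:rel}
r_q=y_qt_qy_q^{-1}t_q^{-q}\quad(q\text{ odd}),\qquad r_\infty=y_\infty^2.
\end{equation}
This expresses the injectivity of $H^2(G,\F_2)\to\bigoplus_{v\neq2}H^2(\Q_v,\F_2)$. We call a homomorphism or cocycle on $F$ \emph{Galois} if it factors through $\pi$.

Fix the following data, independently of the random choices.
\begin{itemize}
\item A finite $2$-group $\cG$ of order $L^{O(1)}$, and a normal subgroup $\cN$ with lower central series $\cN=\cN_1\supset\cN_2\supset\cdots$. We assume that $\cN_{m+1}=1$, where $2^m\leq L^{4/5}$.
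\item An index set $B=B_1\sqcup\dots\sqcup B_m$, distinct intervals $J_b$ for $b\in B$, and involutions $\tau_b\in\cN$. We assume that for each $l$ the normal closure of $\{\tau_b:b\in B_l\}$ in $\cG$ is $\cN$.
\item Disjoint sets $T$ and $\cA$ of odd primes up to $2X$, avoiding $\cE$ and the $J_b$, with $\#T+\#\cA+2\#B\leq L^2$.
\item Elements $\tau_v\in\cG$, for $v\in T\cup\{2,\infty\}$, which generate $\cG/\cN$.
\end{itemize}
For $\bq=(q_b)\in\prod_bJ_b^\circ$, define $R_\bq:F\to\cG$ as follows. It sends $t_{q_b}$ to $\tau_b$, sends $t_v$ to $\tau_v$ for $v\in T\cup\{2,\infty\}$, and kills the other generators.

\begin{prop}\label{prop:equi}
Suppose that $\cY\subset\cG^\cA$ contains at most a proportion $\theta$ of each coset of $\cN_2^\cA$. Then the expected proportion of $\bq$ for which $R_\bq$ is Galois and $(R_\bq(y_a))_{a\in\cA}\in\cY$ is at most $\theta+\exp(-L^2)$.
\end{prop}

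\subsection{Linearising one layer}\label{sec:layer}
Let $\fg_j=\cN_j/\cN_{j+1}$ and $\fg=\bigoplus_j\fg_j$. As $\cN$ is generated by involutions, $\fg$ is a Lie algebra over $\F_2$. It has dimension $O(\log L)$, it is generated by $\fg_1$, and $\cG/\cN$ acts on it. We also write $\tau_b$ for the image of $\tau_b$ in $\fg_1$.

Fix $i$ with $2\leq i\leq m$. Choose one index from each of $B_1,\dots,B_i$ and call these indices $1,\dots,i$. Fix the primes $q_b$ at all the other indices. Thus for now $\bq=(\bq',q_i)$, where $\bq'=(q_1,\dots,q_{i-1})$. For $S\subset\{1,\dots,i\}$, define $R_{\bq,S}$ like $R_\bq$, except that $t_{q_l}\mapsto1$ for $l\in\{1,\dots,i\}\setminus S$. It depends only on the $q_l$ with $l\in S$.

Let
\[
M=\fg\otimes\F_2[\eps_1,\dots,\eps_{i-1}]/(\eps_1^2,\dots,\eps_{i-1}^2),
\]
and write $\eps_U=\prod_{l\in U}\eps_l$. Let $\tp:M\to\fg_i$ be the $\fg_i$-component of the coefficient of $\eps_1\cdots\eps_{i-1}$.

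Let $Q=Q_1\times\dots\times Q_{i-1}$, where each $Q_l\subset J_l^\circ$ has one or two elements. Define an action $\alpha_Q$ of $F$ on $M$ as follows. For $q\in Q_l$, the generator $t_q$ acts as $1+\eps_l\ad\tau_l$. For $v\in T\cup\{2,\infty\}$, the generator $t_v$ acts through $\tau_v$. The other generators act trivially. These operators generate a $2$-group of order at most $\exp(O(2^m(\log L)^2))$. For $q\in J_i^\circ$, let $c_{Q,q}:F\to M$ be the cocycle for $\alpha_Q$ which sends $t_q$ to $\tau_i$ and the other generators to $0$. When $Q=\{\bq'\}$ and $q=q_i$, we write $\alpha_{\bq'}$ and $c_\bq$.

Expanding a word in the generators and using $\eps_l^2=0$ gives the following multilinearity.
\begin{equation}\label{eq:multi}
\parbox{0.85\textwidth}{The coefficient of $\eps_U$ in $\alpha_Q(g)$, or in $c_{Q,q}(g)$, depends on $Q$ only through the $Q_l$ with $l\in U$. It is the sum, over $(q_l)\in\prod_{l\in U}Q_l$, of the corresponding coefficients for the singletons $\{q_l\}$.}
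\end{equation}

The next lemma uses the cube groups of Host and Kra; compare \cite[Appendix E]{GT}.

\begin{lem}\label{lem:cube}
Let $g\in F$. Suppose that $R_{\bq,S}(g)=R_{\tilde\bq,S}(g)$ for all $S\subsetneq\{1,\dots,i\}$. Then $R_\bq(g)R_{\tilde\bq}(g)^{-1}$ lies in $\cN_i$, and its image in $\fg_i$ is $\tp(c_\bq(g)+c_{\tilde\bq}(g))$.
\end{lem}

\begin{proof}
We work in the group of $\cG$-valued functions on the subsets $S$ of $I=\{1,\dots,i-1\}$. Let $u^{[U]}$ be the function which is $u$ when $S\supset U$ and $1$ otherwise. Then
\begin{equation}\label{eq:comm}
[u^{[U]},u'^{[U']}]=[u,u']^{[U\cup U']}.
\end{equation}
For $d=1,2$, let $\cM_d$ be generated by the $u^{[U]}$ with $u\in\cN_{\#U+d}$. Order the subsets $U$ by size. By \eqref{eq:comm}, every element of $\cM_d$ is an ordered product $\prod_Uu_U^{[U]}$ with $u_U\in\cN_{\#U+d}$. Evaluating at each $S$ in turn shows that the $u_U$ are unique. By \eqref{eq:comm} again, $\cM_1/\cM_2$ is abelian. Comparing orders, we see that $u^{[U]}\mapsto u\,\eps_U$ identifies $\cM_1/\cM_2$ with $\bigoplus_U\fg_{\#U+1}\eps_U\subset M$.

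Let $F$ act by conjugation through the homomorphism $g\mapsto(R_{\bq,S}(g))_{S\subset I}$. This sends $t_{q_l}$ to $\tau_l^{[\{l\}]}$ for $l\in I$, and the other generators to constant functions. By \eqref{eq:comm} the action preserves $\cM_1$ and $\cM_2$, and induces $\alpha_{\bq'}$ on the quotient. The map
\[
\kappa_\bq(g)=\big(R_{\bq,S\cup\{i\}}(g)R_{\bq,S}(g)^{-1}\big)_{S\subset I}
\]
is a cocycle for this action. It sends $t_{q_i}$ to $\tau_i^{[\emptyset]}$ and the other generators to $1$. So it has values in $\cM_1$ and reduces to $c_\bq$.

By hypothesis, $\kappa_\bq(g)\kappa_{\tilde\bq}(g)^{-1}=u^{[I]}$ with $u=R_\bq(g)R_{\tilde\bq}(g)^{-1}$. Uniqueness of the factorisation gives $u\in\cN_i$, and the lemma follows.
\end{proof}

The homomorphism $\overline R:F\to\cG/\cN$ induced by $R_\bq$ does not depend on $\bq$. We say that a prime $q\in J_b^\circ$ is \emph{allowed} if $\overline R(y_q)$ fixes $\tau_b\in\fg_1$. If $R_\bq$ is Galois, then $\overline R$ is Galois and, by \eqref{eq:rel}, all the $q_b$ are allowed. We call $Q$ a \emph{cube} if every $Q_l$ has two elements.

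\begin{lem}\label{lem:galois}
Suppose that $\overline R$ is Galois, and let $Q$ be a cube of allowed primes. Suppose that
\begin{equation}\label{eq:face}
\alpha_{\bq'}(r_v)\quad(v\in T\cup\{\infty\}),\qquad\alpha_{\bq'}(y_{q_l})\quad(1\leq l<i)
\end{equation}
are independent of $\bq'\in Q$. Then $\alpha_Q$ is Galois.
\end{lem}

\begin{proof}
We check the relations \eqref{eq:rel}. There is nothing to prove for $r_q$ if $t_q$ acts trivially.

Let $v\in T\cup\{\infty\}$. By \eqref{eq:multi}, the coefficient of $\eps_U$ in $\alpha_Q(r_v)$ is a sum of $2^{\#U}$ equal terms. So it vanishes for $U\neq\emptyset$. The constant coefficient is $1$ because $\overline R$ is Galois.

Let $q\in Q_l$. The same argument shows that, modulo $\eps_l$, the operator $\alpha_Q(y_q)$ is the action of $\overline R(y_q)$. This fixes $\tau_l$. So $\alpha_Q(y_q)$ commutes with the involution $1+\eps_l\ad\tau_l$, and $\alpha_Q(r_q)=1$.
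\end{proof}

\subsection{Summing over the last prime}
Let $w=(w_a)_{a\in\cA}$ be a family of linear forms on $\fg_i$. We view them as forms on $M$ by means of $\tp$. For a cocycle $c:F\to M$, put $\ell(c)=\sum_aw_a(c(y_a))$. We assume that
\begin{equation}\label{eq:nondeg}
w_a([\xi_1,[\xi_2,\dots,[\xi_{i-1},\xi_i]\dots]])\neq0
\end{equation}
for some $a\in\cA$ and some $\cG$-conjugates $\xi_l$ of the $\tau_l$.

\begin{lem}\label{lem:moment}
Let $Q$ be a cube and let $\Theta(Q)=\avg_{q\in J_i^\circ}(-1)^{\ell(c_{Q,q})}$. Then
\[
\EE\big[\mathbf 1_{\alpha_Q\text{ is Galois}}\cdot\Theta(Q)^2\big]\ll(n\delta)^2 .
\]
\end{lem}

\begin{proof}
Let $M_1$ be the $F$-submodule of $M$ generated by $\tau_i$. Let $M_0$ be the largest submodule of $M_1$ killed by all the $w_a$. Put $M'=M_1/M_0$, and let $\xi$ be the image of $\tau_i$, which generates $M'$. For $q\in Q_l$ and $g\in F$ we have $\alpha_Q(gt_qg^{-1})-1=\eps_l\ad(\alpha_Q(g)\tau_l)$. Applying such operators to a translate of $\tau_i$ shows that $M_1$ contains $\eps_1\cdots\eps_{i-1}$ times the bracket in \eqref{eq:nondeg}. So some $w_a$ is non-zero on $M'$.

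Now $\Theta(Q)^2$ is the average over $q,q'\in J_i^\circ$ of $(-1)^{\ell(c)}$, where $c=c_{Q,q}+c_{Q,q'}$ is viewed as a cocycle with values in $M'$. The terms with $q=q'$ are negligible. We treat the others in four steps.

\noindent\textbf{Step 1: the lifts.} Fix $\pi$ such that $\alpha_Q$ is Galois. The restriction of $c$ to $\ker\pi$ is a homomorphism, and its image is a submodule of $M'$. If this image is non-zero, then some $w_a$ is non-zero on it, and the average of $(-1)^{\ell(c)}$ over the lift $y_a$ vanishes. So only Galois cocycles $c$ contribute, and for these $\ell(c)=\sum_aw_a(c(\phi_a))$.

\noindent\textbf{Step 2: the generators.} We condition on the action of $G$ on $M$ through which $\alpha_Q$ factors, and we let $G'$ be its kernel. Put
\[
\Sigma=\{2,\infty\}\cup T\cup\cA\cup Q_1\cup\dots\cup Q_{i-1}.
\]
The action is unramified outside $\Sigma\setminus\cA$. The event on which we have conditioned depends only on the classes modulo $G'$ of $\pi(t_2)$, of $\pi(t_\infty)$, and of the $g_v$ with $v\in\Sigma$. For the moment we also condition on these classes, and on the classes of $g_q$ and $g_{q'}$. The conditional expectation of $(-1)^{\ell(c)}$ is then
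\begin{equation}\label{eq:sumc}
\sum_{\tilde c}\EE\Big[\prod_{v\in\Sigma}\mathbf 1_{\tilde c(\pi(t_v))=0}\cdot\prod_{a\in\cA}(-1)^{w_a(\tilde c(\phi_a))}\Big].
\end{equation}
Here $\tilde c$ runs over the cocycles $G\to M'$ which are unramified outside $\Sigma\cup\{q,q'\}$ and take the value $\xi$ on $\pi(t_q)$ and $\pi(t_{q'})$. These conditions do not depend on the remaining random choices.

Each such $\tilde c$ restricts to a homomorphism from $G'\cap\ker\chi$ \emph{onto} $M'$, because this group contains all conjugates of $\pi(t_q)$. Also
\[
\tilde c(gxg^{-1})=\tilde c(x)+(1-x)\tilde c(g)\qquad(g\in G',\ x\in G).
\]
The expectation in \eqref{eq:sumc} is therefore a product of the following factors.
\begin{itemize}
\item For $v=2,\infty$ the factor is $1/\#M'$.
\item For odd $v\in\Sigma$ it is $1/\#(1-t_v)M'$ if the class of $\tilde c$ is unramified at $v$, and $0$ otherwise.
\item For $a\in\cA$ there is a further factor. It is $(-1)^{w_a(\tilde c(\phi_a))}$ if $w_a$ is $\phi_a$-invariant on $M'$, and $0$ otherwise.
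\end{itemize}
We may thus assume that every $w_a$ is $\phi_a$-invariant. Then $\ell$ defines a linear form on
\[
\cZ=H^1(\Q_2,M')\oplus H^1(\mathbb R,M')\oplus\bigoplus_{v\in\Sigma\text{ odd}}H^1_{\rm ur}(\Q_v,M').
\]
Up to a positive factor independent of $q,q',g_q,g_{q'}$, the sum \eqref{eq:sumc} is the sum of $(-1)^\ell$ over those classes $[\tilde c]$ whose localisation lies in $\cZ$.

\noindent\textbf{Step 3: duality.} Let $H^\vee$ be the group of classes in $H^1(\Q,\mathrm{Hom}(M',\F_2))$ unramified outside $\Sigma$. We use Poitou--Tate duality \cite[(8.6.10)]{NSW}. An element $z\in\cZ$ is the localisation of a class $[\tilde c]$ if and only if $\phi_q$ and $\phi_{q'}$ fix $\xi$ and
\[
\sum_{v\in\Sigma}\langle z_v,c'\rangle_v=c'(\phi_q)(\xi)+c'(\phi_{q'})(\xi)\qquad\text{for all }c'\in H^\vee.
\]
The classes with localisation $z$ then form a torsor under a group which does not depend on $q,q'$.

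For $c'\in H^\vee$ and $g\in G$, put $\Phi_{c'}(g)=(-1)^{c'(g)(\xi)}$ if $g\xi=\xi$, and $\Phi_{c'}(g)=0$ otherwise. Let $\mathcal C$ be the set of $c'\in H^\vee$ whose pairing with $\cZ$ equals $\ell$. By orthogonality of characters, \eqref{eq:sumc} vanishes if $\mathcal C$ is empty, and otherwise equals
\[
\lambda\avg_{c'\in\mathcal C}\Phi_{c'}(\phi_q)\Phi_{c'}(\phi_{q'}),
\]
where $\lambda>0$ is independent of $q,q',g_q,g_{g'}$.\footnote{Here and below, the last two parameters are the conjugating elements attached to $q$ and $q'$.} As $\mathcal C$ is a coset, this average is $0$ or $\pm1$. As \eqref{eq:sumc} has absolute value at most $1$, either it always vanishes or $\lambda\leq1$.

\noindent\textbf{Step 4: Chebotarev.} Let $c'\in\mathcal C$. Choose $a$ such that $w_a\neq0$ on $M'$. Then $c'$ pairs non-trivially with $H^1_{\rm ur}(\Q_a,M')$, so it is ramified at $a$. Inertia at $a$ lies in $G'$. Hence $c'(G')$ is a non-zero submodule of $\mathrm{Hom}(M',\F_2)$, and it cannot kill the generator $\xi$. It follows that $\Phi_{c'}$ has mean zero on every coset of $G'$.

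The function $\Phi_{c'}$ factors through a $2$-extension unramified outside $\Sigma$, of degree at most $[G:G']\,\#M'\leq n$. We now average over $g_q$ and $g_{q'}$, which replaces $\Phi_{c'}$ by a class function with mean zero. We then average over $q$ and $q'$. Lemma~\ref{lem:cheb} gives the bound $O((n\delta)^2)$, uniformly in the conditioning.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:equi}}
For $u\in\cG^\cA$ and $1\leq i\leq m$, let $P_i(u)$ be the proportion of $\bq\in\prod_{b\in B}J_b^\circ$ such that all the $q_b$ are allowed and
\[
R_\bq(y_a)\equiv u_a\pmod{\cN_{i+1}}\qquad\text{for all }a\in\cA.
\]
If $\overline R$ is not Galois we put $P_i(u)=0$. We claim that
\begin{equation}\label{eq:step}
\EE\,\big|P_i(u)-(\#\fg_i)^{-\#\cA}P_{i-1}(u)\big|\leq\exp(-L^3)\qquad(2\leq i\leq m).
\end{equation}
Granting this, $P_m(u)$ differs from $(\#\cN_2)^{-\#\cA}P_1(u)$ by at most $m\exp(-L^3)$ in expectation. The function $P_1$ is constant on cosets of $\cN_2^\cA$, and its values on the distinct cosets sum to at most $1$. Summing over the $\exp(O(L^2\log L))$ elements $u\in\cY$ proves the proposition.

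It remains to prove \eqref{eq:step}. By Fourier inversion on $\fg_i^\cA$, it suffices to show that $\EE|\Psi(w)|\leq\exp(-L^3)$ for every non-zero $w=(w_a)$. Here $\Psi(w)$ is defined like $P_{i-1}(u)$, with each $\bq$ weighted by $(-1)^{\sum_aw_a(R_\bq(y_a)u_a^{-1})}$.

For each $l$, the conjugates of the $\tau_b$ with $b\in B_l$ span $\fg_1$. So we can choose the indices $1,\dots,i$ in \S\ref{sec:layer} in such a way that \eqref{eq:nondeg} holds. It suffices to prove the bound with the primes at the other indices fixed. Divide $J_1^\circ\times\dots\times J_i^\circ$ into cells according to the values \eqref{eq:face} and the values
\[
R_{\bq,S}(y_a)\qquad(a\in\cA,\ S\subsetneq\{1,\dots,i\}).
\]
The number of cells is at most $\exp(O(2^mL^2(\log L)^2))\leq\exp(L^3)$.

By Lemma~\ref{lem:cube}, on each cell the $R_\bq(y_a)$ are constant modulo $\cN_i$. If these constants are the $u_a$, then the weight is a constant sign times $(-1)^{\ell(c_\bq)}$. So each non-zero contribution of a cell to $\Psi(w)$ has the form
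\[
\pm\avg_{\bq}\ \mathbf 1_\Omega(\bq')\,f_1(\bq)\cdots f_{i-1}(\bq)\,(-1)^{\ell(c_\bq)}.
\]
Here $f_l$ takes the values $0,1$ and does not depend on $q_l$. The set $\Omega$ consists of tuples of allowed primes, and \eqref{eq:face} is constant on it.

Apply Cauchy--Schwarz in each of the variables $q_1,\dots,q_{i-1}$, as in \cite[Appendix B]{GT}. This removes the $f_l$. The $2^{i-1}$th power of the contribution is at most
\[
\avg_{q_l^0,q_l^1\in J_l^\circ\ (l<i)}\ \ \avg_{q\in J_i^\circ}\ \prod_{e\in\{0,1\}^{i-1}}\mathbf 1_\Omega(\bq'_e)\,(-1)^{\ell(c_{(\bq'_e,q)})},
\qquad\bq'_e=(q_l^{e_l})_{l<i}.
\]
The terms in which some $q_l^0=q_l^1$ contribute $O(Y^{-1/2})$. The other terms correspond to cubes $Q$, and only cubes $Q\subset\Omega$ contribute. For these, $\alpha_Q$ is Galois by Lemma~\ref{lem:galois}, and the inner average is $\Theta(Q)$ by \eqref{eq:multi}. Hence
\[
|\Psi(w)|\leq\exp(L^3)\Big(O(Y^{-1/2})+\avg_Q\mathbf 1_{\alpha_Q\text{ is Galois}}\,|\Theta(Q)|\Big)^{1/2^{i-1}}.
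\]
By Jensen's inequality and Lemma~\ref{lem:moment}, we get $\EE|\Psi(w)|\ll\exp(L^3)(n\delta)^{1/2^m}$. Since $2^m\leq L^{4/5}$, this is less than $\exp(-L^3)$ for large $X$.\qed

\section{Eliminating the obstructions}\label{sec:elim}

\subsection{The wreath product}
Let $k$ be as in Proposition~\ref{prop:descent}. Let $s$ be the largest integer with $2^s\leq L^{3/4}$, and put $m=s+k+3$. Then $2^m\leq L^{4/5}$ for large $X$. Let $\Gamma_m$ be the image of $\Gamma$ modulo $2^m$, and let
\[
W=\Gamma_m^V\rtimes V .
\]
This is a $2$-group of order $2^{O(m)}=L^{O(1)}$. For $j\geq1$, let $W_j\subset\Gamma_m^V$ consist of the elements congruent to $1$ modulo $2^j$. Thus $W_1=\Gamma_m^V$, and $W_j=1$ for $j\geq m$. For $u\in W_1$, we write $u_0$ for its component at $0\in V$.

The next lemma shows that one varying prime for each power of $2$ is enough.

\begin{lem}\label{lem:class}
Let $\cN\subset W$ be generated by involutions which all lie above the same $\sigma\in V$. Then $\cN_{j+1}\subset W_j$ for all $j\geq1$. In particular $\cN_{m+1}=1$.
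\end{lem}

\begin{proof}
The group $W_j/W_{j+1}$ is elementary abelian, and $W_1$ acts trivially on it. Let $W_j^+\subset W_j$ be the preimage of its $\sigma$-invariants. This is normal in $W$. If an element of $W_j$ is inverted by an element above $\sigma$, then it lies in $W_j^+$.

Let $\tau$ be one of the generators. It inverts every commutator $[\tau,u]$. If $u$ is another generator, then $[\tau,u]\in W_1$, so $[\tau,u]\in W_1^+$. If $u\in W_j^+$, then $[\tau,u]\in W_{j+1}$, so $[\tau,u]\in W_{j+1}^+$. By induction, $\cN_{j+1}\subset W_j^+$.
\end{proof}

Call $u\in W_1$ \emph{admissible} if $\tr u_0$ is congruent modulo $2^m$ to an integer $t\equiv2\pmod4$ with $|t|<2^{s+1}$.

\begin{lem}\label{lem:hasse}
Let $\cN$ be as in Lemma~\ref{lem:class}. Suppose that there is $z\in\cN\cap W_1$ with
\begin{equation}\label{eq:z}
\det z_0=1,\qquad(\tr z_0)^2\not\equiv4\pmod{2^k}.
\end{equation}
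Then at most $3/4$ of the elements of any coset of $\cN_2$ in $W_1$ are admissible.
\end{lem}

\begin{proof}
We have $z^2\in\cN_2$. So it suffices to show that for $u\in W_1$ the four elements $uz^{2(\pm1\pm2^s)}$ are not all admissible. Suppose that they are. Put $\nu=z_0^2$ and $d=2^s$. Then $\nu\equiv1\pmod4$, so $\tr u_0\equiv2\pmod4$.

The integers representing $\tr(u_0\nu^{1+d})$ and $\tr(u_0\nu^{1-d})$ are congruent modulo $2^{s+2}$, so they are equal. The same holds for $\tr(u_0\nu^{-1+d})$ and $\tr(u_0\nu^{-1-d})$. Since $\det\nu=1$, we obtain in $\Z/2^m\Z$
\[
0=\tr\big(u_0(\nu-\nu^{-1})(\nu^d-\nu^{-d})\big)=\tr(u_0)\,\big((\tr\nu)^2-4\big)\prod_{j=0}^{s-1}\tr(\nu^{2^j}).
\]
Now $(\tr\nu)^2-4=(\tr z_0)^2((\tr z_0)^2-4)$ has valuation at most $k+1$, and each of the other $s+1$ factors has valuation $1$. The total is at most $s+k+2<m$, a contradiction.
\end{proof}

\subsection{Dividing the family into boxes}
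Call a prime \emph{large} if it exceeds $Y$, and \emph{small} otherwise. All but $o(\#\cH(X))$ of the $\psi\in\cH(X)$ have the following properties.
\begin{enumerate}
\item $D$ has at most $2hL$ prime factors.
\item Each non-zero $\sigma\in V$ is the label of at least $L/4$ large primes.
\item No two prime factors of $D$ lie in the same interval.
\item No prime factor of $D$ lies in $\cE$.
\end{enumerate}
For (1) and (2), use the standard upper bound for sums of non-negative multiplicative functions \cite[Theorem 01]{HT}. The mean of $2^{\omega(D)}$ over $\cH(X)$ is $O(e^{hL})$. If $\omega_\sigma$ counts the large primes with label $\sigma$, then the mean of $2^{-\omega_\sigma}$ is $O(e^{-L/4})$. Now apply Markov's inequality.

For (3) and (4), the proportion of $\psi$ with $d\mid D$ is $O(h^{\omega(d)}/d)$. We have $\sum_J(\sum_{q\in J}1/q)^2\ll\eta L$ and $\sum_{q\in\cE}1/q=o(1)$.

Let $\psi$ satisfy (1)--(4). Its \emph{box} is the set of homomorphisms obtained by keeping $\psi_2$, the small primes and all the labels, and letting each large prime range over $J^\circ$, where $J$ is its interval. Distinct boxes are disjoint, and they lie in $\cH(2X)$. It is therefore enough to show that, uniformly over all boxes, only a proportion $o(1)$ of a box admits an obstruction.

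Fix a box. Let $\cA$ be the set of primes $a<4^s$ with $a\equiv1\pmod4$ which are neither in $\cE$ nor among the small primes of the box. Then
\[
L^{3/2}/\log L\ll\#\cA\leq L^{3/2}.
\]
Let $a,a'\in\cA$ be distinct. Applying Lemma~\ref{lem:cheb} to $\Q(\sqrt a,\sqrt{a'})$ and using (2), we see that $(\psi(\Frob_a),\psi(\Frob_{a'}))$ is equidistributed in $V^2$ over the box, with error $o(1)$. By Chebyshev's inequality, all but a proportion $o(1)$ of the box has the further property:
\begin{enumerate}\setcounter{enumi}{4}
\item At least $2^{-r-1}\#\cA$ primes of $\cA$ split completely in $K_\psi$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:obs}}
A \emph{pattern} is a choice of an element of $W$ for each of $2$ and $\infty$, for each small prime of the box, and for each of its intervals. By (1), there are $\exp(O(L\log L))$ patterns. Let $\cG$ be the group generated by the elements of a pattern. Call the pattern \emph{usable} if there are $\sigma\in V$ and disjoint sets $B_1,\dots,B_m$ of intervals of the box such that:
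\begin{itemize}
\item the elements attached to these intervals are involutions above $\sigma$;
\item the normal closure $\cN$ in $\cG$ of the elements attached to $B_l$ is independent of $l$;
\item $\cN\cap W_1$ contains an element satisfying \eqref{eq:z}.
\end{itemize}

Let $\psi$ be a member of the box satisfying (5), and let $\rho$ be an obstruction over $K=K_\psi$. Choose $e_v\in G_\Q$ with $\psi(e_v)=v$ for $v\in V$, taking $e_0=1$. Induction of $\rho$ modulo $2^m$ gives a homomorphism
\[
R:G\to W,\qquad R(g)=\Big(\big(\rho(e_v^{-1}g\,e_{v+\psi(g)})\big)_{v\in V},\ \psi(g)\Big).
\]
For $g\in G_K$ we have $R(g)_0=\rho(g)$. The map $R$ is unramified at the odd primes not dividing $D$. It sends a generator of inertia at $q\mid D$ to an involution above $\sigma_q$. So, for every outcome of the random choices of Section~\ref{sec:equi}, the values of $R\circ\pi$ on the generators $t_v$ with $v\mid2D\infty$ form a pattern, and this pattern generates $\cG=R(G)$.

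We claim that this pattern is usable. Put $d=\log_2\#W=O(\log L)$, and fix $\sigma\neq0$. From the intervals with label $\sigma$, remove successive blocks of size at most $d$. Choose each block to have the same normal closure as the whole set from which it is removed. These normal closures form a decreasing chain, which drops at most $d$ times. By (2) we can remove $(d+1)m$ blocks, so $m$ of them have the same normal closure $\cN^\sigma$. This group contains $R(N_q)$ for some prime $q$ with label $\sigma$. Now let $\sigma$ run through a basis of $V$. By Proposition~\ref{prop:descent}, one of the groups $\cN^\sigma$ contains an element satisfying \eqref{eq:z}. This proves the claim.

For each usable pattern, fix a choice of $\sigma,B_1,\dots,B_m$. Let $\cY\subset\cG^\cA$ be the set of tuples $(u_a)$ such that at least $2^{-r-1}\#\cA$ of the $u_a$ lie in $W_1$, and every $u_a$ lying in $W_1$ is admissible. By Lemmas~\ref{lem:class} and~\ref{lem:hasse}, the set $\cY$ contains at most a proportion
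\[
\theta=(3/4)^{2^{-r-1}\#\cA}
\]
of each coset of $\cN_2^\cA$.

Return to $\psi$ and $R$. We have $R(\phi_a)\in W_1$ exactly when $a$ splits completely in $K$. In that case $\tr\rho(\phi_a)$ is an integer of absolute value at most $2\sqrt a<2^{s+1}$. By \eqref{eq:trace} it is congruent to $2$ modulo $4$. So $R(\phi_a)$ is admissible, and by (5) we have $(R(\phi_a))_a\in\cY$.

Now fix a usable pattern, and fix the large primes of the box outside $B=B_1\cup\dots\cup B_m$. Let $T$ consist of these primes and the small primes. If $\psi$ corresponds to $\bq\in\prod_{b\in B}J_b^\circ$ and gives rise to this pattern, then $R_\bq=R\circ\pi$. So $R_\bq$ is Galois and $(R_\bq(y_a))_a\in\cY$. By Proposition~\ref{prop:equi}, the expected proportion of such $\bq$ is at most $\theta+\exp(-L^2)$.

Whether $\psi$ admits an obstruction does not depend on the random choices. Average over the fixed primes and sum over the patterns. The proportion of the box which satisfies (5) and admits an obstruction is at most
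\[
\exp(O(L\log L))\Big(\exp\big(-cL^{3/2}/\log L\big)+\exp(-L^2)\Big)=o(1),
\]
where $c>0$ depends only on $r$. This proves Theorem~\ref{thm:obs}, and with it Theorems~\ref{mainthm} and~\ref{thm:units}.\qed

\section{Remaining fields and exponents}\label{sec:general}

\subsection{The exceptional fields}
The exceptional set in Theorem~\ref{thm:obs} is not empty. The golden ratio and its conjugate are units with sum $1$. So by Lemma~\ref{lem:obs}, every multiquadratic field containing $\sqrt5$ admits an obstruction. These fields have density zero, but they include the field $\Q(\sqrt2,\sqrt5)$ considered in \cite{KJ}. Over such a field the argument would have to use more about the Fermat equation than Definition~\ref{def:obs} records. See \cite{CES} for results of this kind over $\Q(\sqrt5)$.

\subsection{Small exponents}
In Theorem~\ref{mainthm} the bound on the exponent depends on $K$. We do not prove that \eqref{Fermat} is insoluble for all $n\geq4$ over almost all of these fields. The proof is also statistical, so it does not decide whether a given field is exceptional.

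\subsection{Other families}
Theorem~\ref{thm:obs} has no condition on the signature. To extend Theorem~\ref{mainthm} to imaginary multiquadratic fields, it would therefore be enough to prove the first case of Lemma~\ref{lem:obs} for them. For other Galois groups there is a further obstacle. Our argument needs the induced representation to have pro-$2$ image, and it needs the ramified primes to vary freely. It says nothing about quartic fields with Galois group $S_4$, for example.

\end{document}
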